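\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ga}{\gamma}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\lRW}{\lambda_{\mathrm{RW}}}

\title{Spectral gap for energy exchange models with degenerate rates:\\ arbitrary graphs and negative exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study stochastic energy exchange models that are reversible for a product Gamma distribution. Sasada considered chains of $N$ sites whose bonds relax at a rate at least proportional to the $m$th power of their energy, $m\ge0$, and stated a lower bound of order $\E^mN^{-2}$ for the spectral gap at mean energy $\E$. We show that on every weighted graph the gap is at least a constant times the gap of the random walk, multiplied by the smallest relaxation rate of a bond carrying energy at least $\theta\E$, where $\theta<1$ is arbitrary. Nothing is assumed about bonds of lower energy, whose rates may vanish, and the statement fails for $\theta>1$. For power rates with $m\ge0$ this determines the order of the gap on all graphs. On the $d$-dimensional box of side $L$ we determine the order for every real $m$: it is $\E^m\min\{L^{-2},L^{dm}\}$. In particular, the bound $\E^mN^{-2}$ for the chain holds exactly when $m\ge-2$.
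\end{abstract}

\section{Introduction}

\subsection{Background and model}

Stochastic energy exchange models were introduced by Grigo, Khanin and Sz\'asz \cite{GKS}, who abstracted the jump processes that Gaspard and Gilbert \cite{GG08,GG09} had obtained from lattices of rarely colliding billiards. A spectral gap of diffusive order is a basic input for deriving the heat equation from such a process. In \cite{GKS} this order was established for rates bounded away from zero, a condition that the billiard rates violate. Sasada \cite{S} then treated rates that vanish like a nonnegative power of the energy, on the chain and on boxes. Here we remove the restrictions on the geometry and on the rates at low energy, and on boxes we also allow negative powers.

Let $N\ge2$ and $\Sigma_N=\{1,\dots,N\}$. A \emph{weighted graph} $G$ is a family of numbers $c_{ij}=c_{ji}\ge0$ indexed by the pairs of distinct sites. We fix a measurable rate function $\Lambda(a,b)\ge0$ and a probability kernel $P(a,b,d\alpha)$ on $[0,1]$. The generator of the model is
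\[
\mathcal Lf(x)=\sum_{i<j}c_{ij}\,\Lambda(x_i,x_j)\int_0^1P(x_i,x_j,d\alpha)\,[f(T_{i,j,\alpha}x)-f(x)],\qquad x\in\R_+^N .
\]
Here $T_{i,j,\alpha}$ replaces $(x_i,x_j)$ by $(\alpha s_{ij},(1-\alpha)s_{ij})$, where $s_{ij}=x_i+x_j$, and keeps the other coordinates. The sets $\mathcal S_{\E,N}=\{x\in\R_+^N:\sum_ix_i=N\E\}$ are invariant. The chain of \cite{GKS,S} is the case $c_{ij}=\one_{\{|i-j|=1\}}$.

\subsection{Notation and main results}

Fix $\ga>0$. Let $\nu_{\E,N}$ be the probability measure on $\mathcal S_{\E,N}$ with density proportional to $\prod_ix_i^{\ga-1}$, that is, the product Gamma distribution conditioned on the total energy. As in \cite{S}, we assume throughout that the dynamics of a single bond is reversible for $\nu_{\E,2}$, for every $\E>0$. Then $\nu_{\E,N}$ is reversible on every graph. The Dirichlet form, with values in $[0,\infty]$, and the spectral gap are
\[
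\D(f)=\frac12\sum_{i<j}c_{ij}\,E_{\nu_{\E,N}}\Big[\Lambda(x_i,x_j)\int_0^1P(x_i,x_j,d\alpha)\,[f(T_{i,j,\alpha}x)-f(x)]^2\Big],
\qquad
\lambda(\E,G)=\inf_f\frac{\D(f)}{\Var(f)},
\]
the infimum being over nonconstant $f\in L^2(\nu_{\E,N})$. We write $\lambda(\E,2)$ for the gap of one bond of unit weight. Thus a bond with total energy $s$ relaxes at rate $\lambda(s/2,2)$. The gap $\lRW(G)$ of the random walk on $G$ is the largest constant such that
\begin{equation}\label{eq:RW}
\lRW(G)\sum_i(h_i-\bar h)^2\le\sum_{i<j}c_{ij}(h_i-h_j)^2\qquad\text{for all }h\in\R^N,
\end{equation}
where $\bar h=N^{-1}\sum_ih_i$.

\begin{theorem}\label{thm:main}
For every $\ga>0$ and $0<\theta<1$ there is a constant $C=C(\ga,\theta)>0$ such that
\[
\lambda(\E,G)\ \ge\ C\,\lRW(G)\inf_{\theta\E\le s\le N\E}\lambda(s/2,2)
\]
for all $N\ge2$, all weighted graphs $G$ on $\Sigma_N$ and all $\E>0$.
\end{theorem}

\begin{remark}\label{rem:sharp}
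No $\theta>1$ is admissible. Let $\Lambda(a,b)=\one_{\{a+b\ge\theta\E\}}$, and let $P$ be the Beta$(\ga,\ga)$ law, which we denote by $\mu$. Take the star with unit weights and $N/(N-1)<\theta\le N$. Both $\lRW(G)$ and the infimum in the theorem are positive. However, no jump occurs near the configuration with an empty centre and equal energies on the leaves, so $\lambda(\E,G)=0$.
\end{remark}

For $m\in\R$ we consider two conditions, with positive constants $\tilde C$ and $\tilde C'$:
\begin{align}
\lambda(\E,2)&\ge\tilde C\,\E^m&&\text{for all }\E>0,\label{eq:A}\\
\Lambda(a,b)&\le\tilde C'(a+b)^m&&\text{for all }a,b>0.\label{eq:B}
\end{align}
For $m\ge0$, condition \eqref{eq:A} is the hypothesis of \cite[Theorem 1]{S}.

\begin{corollary}\label{cor:power}
Let $m\ge0$. There are positive constants $C,C'$, depending only on $m$ and $\ga$, such that under \eqref{eq:A} and \eqref{eq:B}
\[
C\tilde C\,\E^m\lRW(G)\ \le\ \lambda(\E,G)\ \le\ C'\tilde C'\,\E^m\lRW(G)
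\]
for all weighted graphs $G$ and all $\E>0$. The lower bound uses only \eqref{eq:A}, and the upper bound only \eqref{eq:B}.
\end{corollary}

Let $B_L^d$, $L\ge2$, be the box $\{1,\dots,L\}^d$ with unit weights on nearest neighbour bonds. It has $N=L^d$ sites, and $\lRW(B_L^d)=2(1-\cos(\pi/L))$ lies between $4L^{-2}$ and $\pi^2L^{-2}$. On boxes we cover every exponent.

\begin{theorem}\label{thm:box}
Let $m\in\R$ and $d\ge1$. There are positive constants $C,C'$, depending only on $m$, $\ga$ and $d$, such that under \eqref{eq:A} and \eqref{eq:B}
\[
C\tilde C\,\E^m\min\{L^{-2},L^{dm}\}\ \le\ \lambda(\E,B_L^d)\ \le\ C'\tilde C'\,\E^m\min\{L^{-2},L^{dm}\}
\]
for all $L\ge2$ and $\E>0$. The lower bound uses only \eqref{eq:A}, and the upper bound only \eqref{eq:B}.
\end{theorem}

The gap is therefore diffusive if and only if $m\ge-2/d$, and there is no logarithmic correction at the critical exponent. Below that exponent, the order of the gap is the rate at which a site holding half of the total energy releases it.

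\begin{remark}
Two questions are left open. We do not decide the borderline case $\theta=1$ of Theorem~\ref{thm:main}. For $m<0$, it is natural to ask whether the gap has order $\E^m\min\{\lRW(G),N^m\}$ on all connected graphs of bounded degree; we prove this only for boxes.
\end{remark}

We now compare these results with earlier work. Theorem 1 of \cite{S} is the lower bound of Corollary~\ref{cor:power} for the chain, and its extension to boxes is noted there. Its proof passes through a long-range model. Carlen, Posta and T\'oth \cite{CPT} report that the computation in the appendix of \cite{S}, which is needed for $0<m<1$, is not correct. They prove the required uniform gap for the long-range model with $\ga=1$ and $0\le m\le1$, by induction on $N$, and indicate that their method applies to a broader class. Corollary~\ref{cor:power} with $c_{ij}=1/N$ contains their theorem and gives it for all $\ga>0$ and $m\ge0$. Our proof uses neither that appendix nor \cite{CPT}. For $m<0$, it was observed in \cite[Remark 2.4]{S} that the long-range gap is at most of order $N^m$. We know of no earlier sharp lower bound in that range.

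On arbitrary graphs, Kim, Quattropani and Sau \cite{KQS} compared the gap with that of a random walk, and Caputo, Quattropani and Sau \cite{CQS} showed that it is attained on polynomials of degree at most two. These results concern rates that do not depend on the configuration, and in that case they are more precise than ours. They rely on the invariance of spaces of polynomials, which is lost for general energy-dependent rates.

Our treatment of the geometry is a continuous version of an idea of Hermon and Salez \cite{HS}. They write the Dirichlet form of a zero-range process as an average of random walk Dirichlet forms, over configurations with one particle removed. We apply this to an auxiliary process that moves packets of energy, a variant of the stick process of \cite{FIS} in which the size of a packet is confined to a fixed interval. The main work is a uniform gap for this process on the complete graph. This is a continuous counterpart of Morris's theorem \cite{M} on the constant rate zero-range process, although the proof is different.

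Section~\ref{sec:proof} introduces the auxiliary process and derives Theorem~\ref{thm:main} from two estimates on it, which are proved in Sections~\ref{sec:reduction} and~\ref{sec:LR}. Section~\ref{sec:negative} deals with negative exponents, and Section~\ref{sec:examples} gives examples.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Replacing $\Lambda(a,b)$ and $P(a,b,\cdot)$ by $\Lambda(\E a,\E b)$ and $P(\E a,\E b,\cdot)$ reduces all our statements to $\E=1$. From now on $\nu=\nu_{1,N}$, and $E$ is the expectation under $\nu$. Let $\F_{ij}$ be generated by $(x_k)_{k\ne i,j}$, and put
\[
E_{ij}f=E[f\,|\,\F_{ij}],\qquad D_{ij}f=E_{ij}f-f .
\]
The variable $s_{ij}$ is $\F_{ij}$-measurable, and given $\F_{ij}$ the pair $(x_i,x_j)$ has law $\nu_{s_{ij}/2,2}$. Applying the two-site gap conditionally, as in \cite[Proposition 2.1]{S}, gives
\begin{equation}\label{eq:twosite}
\D(f)\ge\sum_{i<j}c_{ij}\,E[g(s_{ij})(D_{ij}f)^2]
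\end{equation}
for every measurable $g$ with $0\le g(s)\le\lambda(s/2,2)$ on $(0,N]$.

Write the density of $\nu$, with respect to Lebesgue measure in any $N-1$ of the coordinates, as $Z^{-1}\prod_kx_k^{\ga-1}$. With the same $Z$, define a measure
\[
M(dy)=Z^{-1}\prod_{k=1}^Ny_k^{\ga-1}\,dy\qquad\text{on }\Big\{y\in\R_+^N:\ u:=N-\sum_ky_k>0\Big\}.
\]
We regard $y$ as a configuration from which a packet of energy $u$ has been removed. Let $e_1,\dots,e_N$ be the standard basis of $\R^N$. For a function $f$ on $\mathcal S_{1,N}$ set
\[
f_i(y)=f(y+ue_i),\qquad\bar f=\frac1N\sum_if_i,\qquad\sigma_{ij}=y_i+y_j+u .
\]
For $R>\theta$, the Dirichlet form of our long-range model is
\[
\Q(f)=\frac1N\sum_{i<j}\Q_{ij}(f)=\int_{\theta\le u\le R}\sum_i(f_i-\bar f)^2\,dM,
\qquad\text{where}\quad
\Q_{ij}(f)=\int_{\theta\le u\le R}(f_i-f_j)^2\,dM .
\]
Put $\kappa=2+2/\ga$.

\begin{proposition}\label{prop:compare}
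For every weighted graph $G$ and every $f\in L^2(\nu)$,
\[
\lRW(G)\,\Q(f)\le4\kappa R\sum_{i<j}c_{ij}\,E[\one_{\{s_{ij}\ge\theta\}}(D_{ij}f)^2].
\]
\end{proposition}

\begin{theorem}\label{thm:LR}
For every $\ga>0$ and $0<\theta<1$ there are $R$ and $C$, depending only on $\ga$ and $\theta$, such that $\Var(f)\le C\,\Q(f)$ for all $N\ge2$ and $f\in L^2(\nu)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply \eqref{eq:twosite} with $g=g_*\one_{[\theta,N]}$, where $g_*$ is any finite nonnegative number not exceeding $\inf_{\theta\le s\le N}\lambda(s/2,2)$. Proposition~\ref{prop:compare} and Theorem~\ref{thm:LR} then give $g_*\lRW(G)\Var(f)\le4\kappa RC\,\D(f)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:power}]
The lower bound is Theorem~\ref{thm:main} with $\theta=1/2$. We prove the upper bound for all $m\ge-2$, since this will be used later. Let $h\ne0$ attain equality in \eqref{eq:RW} with $\bar h=0$, and let $f=\sum_ih_ix_i$. The covariance of $x_i$ and $x_j$ is $(N\one_{\{i=j\}}-1)/(N\ga+1)$, so $\Var(f)\ge(\ga+1)^{-1}\sum_ih_i^2$. Since $|f(T_{i,j,\alpha}x)-f(x)|\le|h_i-h_j|s_{ij}$, condition \eqref{eq:B} gives
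\[
\D(f)\le\tfrac12\tilde C'\,E[s_{12}^{m+2}]\,\lRW(G)\sum_ih_i^2 .
\]
For integers $l\ge1$ we have $E[s_{12}^l]=\prod_{k=0}^{l-1}\frac{N(2\ga+k)}{N\ga+k}\le\prod_{k=0}^{l-1}(2+k/\ga)$. Hence $E[s_{12}^{m+2}]$ is bounded uniformly in $N$.
\end{proof}

\section{Reduction to the long-range model}\label{sec:reduction}

Define $r(a,u)=(1-u/a)^{\ga-1}\one_{\{0<u<a\}}$.

\begin{lemma}\label{lem:M}
For all $a,t>0$ and $0<\varepsilon<1$,
\begin{equation}\label{eq:r}
\int_0^tr(a,u)\,du\le\kappa t,\qquad\text{and}\qquad r(a,u)\ge\varepsilon^\ga\quad\text{if }0<u\le(1-\varepsilon)a .
\end{equation}
For every site $i$ and all nonnegative measurable $F$ and $H$,
\begin{align}
\int F\,dM&=E\Big[\int_0^{x_i}r(x_i,u)F(x-ue_i)\,du\Big],\label{eq:M}\\
\int\sum_kH(y+ue_k)\,dM&=\frac N\ga\,E[H].\label{eq:M2}
\end{align}
\end{lemma}

\begin{proof}
We have $\int_0^ar(a,u)\,du=a/\ga$, which gives the first bound when $a\le2t$. When $a>2t$, the integrand is at most $2$. The second bound is immediate. The change of variables $((x_k)_{k\ne i},u)\mapsto y=x-ue_i$ has unit Jacobian, and $x_i^{\ga-1}r(x_i,u)=y_i^{\ga-1}$. This proves \eqref{eq:M}. In particular $\int H(y+ue_k)\,dM=E[x_kH]/\ga$, and summing over $k$ gives \eqref{eq:M2}.
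\end{proof}

The next lemma bounds the cost of moving a packet across one bond. The general weight $\psi$ will be needed in Section~\ref{sec:negative}.

\begin{lemma}\label{lem:bond}
Let $\psi\ge0$ be a function of $y$ such that $\int_0^{x_k}r(x_k,u)\psi(x-ue_k)\,du\le\Theta$ for all $x\in\mathcal S_{1,N}$ and all $k$. Then, for measurable $g\ge0$ and $i\ne j$,
\[
\int\psi\,g(\sigma_{ij})(f_i-f_j)^2\,dM\le4\Theta\,E[g(s_{ij})(D_{ij}f)^2].
\]
For $\psi=\one_{\{\theta\le u\le R\}}$ one may take $\Theta=\kappa R$.
\end{lemma}

\begin{proof}
The configurations $y+ue_i$ and $y+ue_j$ agree outside $\{i,j\}$. At both of them $s_{ij}$ equals $\sigma_{ij}$, and $E_{ij}f$ takes the same value. Hence
\[
(f_i-f_j)^2\le2(D_{ij}f)(y+ue_i)^2+2(D_{ij}f)(y+ue_j)^2 .
\]
Apply \eqref{eq:M} at $i$ to the first term and at $j$ to the second. The last assertion follows from \eqref{eq:r}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:compare}]
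For each $y$, apply \eqref{eq:RW} to $h_i=f_i(y)$. Integration gives $\lRW(G)\Q(f)\le\sum_{i<j}c_{ij}\Q_{ij}(f)$. Since $\sigma_{ij}\ge u\ge\theta$ on the domain of integration, we conclude by Lemma~\ref{lem:bond} with $g=\one_{[\theta,\infty)}$.
\end{proof}

\section{Spectral gap for the long-range model}\label{sec:LR}

In this section we prove Theorem~\ref{thm:LR} with
\[
\delta=\frac{1-\theta}4,\qquad K=\frac{2^{\ga+8}}{\ga\delta}>2,\qquad R=4K .
\]
The letter $C$ denotes constants depending only on $\ga$ and $\theta$. We fix $f\in L^2(\nu)$ and abbreviate $\Q=\Q(f)$ and $\Q_{ij}=\Q_{ij}(f)$, with $\Q_{ii}=0$.

The one external result we use is the gap of the long-range model with constant rates. It is due to Giroux and Ferland \cite{GF} (see also \cite[Theorem 3]{S} and \cite{KQS}) and equals $\frac{\ga N+1}{N(2\ga+1)}$. Thus, for all $N\ge2$ and any total energy,
\begin{equation}\label{eq:GF}
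\Var(f)\le\frac{2\ga+1}{\ga}\,\frac1N\sum_{i<j}E[(D_{ij}f)^2].
\end{equation}
We estimate the terms on the right according to the size of $s_{ij}$. We will twice use the following property of conditional expectation. If an event $U$ and a function $\phi$ are $\F_{ij}$-measurable, then
\begin{equation}\label{eq:proj}
E[\one_U(D_{ij}f)^2]\le E[\one_U(f-\phi)^2].
\end{equation}

We begin with pairs of moderate energy.

\begin{lemma}\label{lem:moderate}
For $i\ne j$, $\ E[\one_{\{2\le s_{ij}\le R\}}(D_{ij}f)^2]\le C\Q_{ij}$.
\end{lemma}

\begin{proof}
Recall that $\mu$ is the Beta$(\ga,\ga)$ law. For $h\in L^2(\mu)$ put
\[
I(h)=\iint\one_{\{\alpha-\alpha'\ge\theta/2\}}(h(\alpha)-h(\alpha'))^2\,\mu(d\alpha)\mu(d\alpha').
\]
Let $m_0$ and $m_1$ be the $\mu$-averages of $h$ over $[0,(1-\theta)/2]$ and $[(1+\theta)/2,1]$. By Jensen's inequality, each of
\[
\int_{1/2}^1(h-m_0)^2d\mu,\qquad\int_0^{1/2}(h-m_1)^2d\mu,\qquad(m_0-m_1)^2
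\]
is at most $CI(h)$. Hence $\Var_\mu(h)\le CI(h)$.

Apply this, given $\F_{ij}$, to $h(\alpha)=f(T_{i,j,\alpha}x)$. Let $x'=T_{i,j,\alpha'}x$, where $\alpha'$ has law $\mu$ and is independent of $x$. The quantity to be estimated is then at most
\[
C\,E\big[\one_{\{s_{ij}\le R,\ x_i-x_i'\ge\theta\}}(f(x)-f(x'))^2\big].
\]
On $\{x_i>x_i'\}$ write $x=y+ue_i$ and $x'=y+ue_j$, with $u=x_i-x_i'$. The coordinates of $y$ are $y_i=x_i'$ and $y_k=x_k$ for $k\ne i$. So the law of $y$ on this event has density
\[
\frac{\Gamma(2\ga)}{\Gamma(\ga)^2}\,\frac{(y_i+u)^{\ga-1}(y_j+u)^{\ga-1}}{\sigma_{ij}^{2\ga-1}}
\]
with respect to $M$. This is at most $C$ when $\theta\le u\le\sigma_{ij}\le R$.
\end{proof}

A pair of low energy can borrow a packet from a third site. A third site plays a similar role in the proof of \cite[Theorem 4]{S}, as do mobile clusters in constrained lattice gases \cite{GLT}.

\begin{lemma}\label{lem:low}
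For distinct $i,j,k$, $\ E[\one_{\{s_{ij}<2,\ x_k\ge1-\delta\}}(D_{ij}f)^2]\le C(\Q_{ik}+\Q_{ij})$.
\end{lemma}

\begin{proof}
Denote the event by $U$. Independently of $x$ and of each other, let $v$ be uniform on $[\theta+\delta,\theta+2\delta]$ and let $t$ have density $\ga\delta^{-\ga}t^{\ga-1}$ on $[0,\delta]$. For $x\in U$ define
\[
z=x-ve_k+ve_i,\qquad u=x_i+v-t\in[\theta,3],\qquad z'=z-ue_i+ue_j .
\]
Then $z'_i=t$, $z'_j=s_{ij}+v-t$ and $z'_k=x_k-v$. So the average $\phi$ of $f(z')$ over $(v,t)$ is $\F_{ij}$-measurable. By \eqref{eq:proj} and Jensen's inequality, it suffices to bound the expectations of $\one_U(f(x)-f(z))^2$ and $\one_U(f(z)-f(z'))^2$.

On $U$ we have $v\le1-2\delta\le(1-\delta)x_k$, so $r(x_k,v)\ge\delta^\ga$. By \eqref{eq:M} at the site $k$, the first expectation is at most $\delta^{-1-\ga}\Q_{ik}$.

For the second, put $y=z-ue_i$, so that $z=y+ue_i$ and $z'=y+ue_j$. For fixed $v$, the vector $y$ is obtained from $x$ by replacing $x_i$ with $t$ and $x_k$ with $x_k-v$. Its law on $U$ therefore has $M$-density at most
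\[
\ga\delta^{-\ga}\,\frac{x_i^{\ga-1}}{r(x_k,v)}\,\one_U\le\ga\delta^{-2\ga}x_i^{\ga-1}\one_{\{0<x_i<2\}},\qquad\text{where }x_i=u+y_i-v .
\]
Averaging over $v$ with $y$ fixed bounds the density by $2^\ga\delta^{-1-2\ga}$. Hence the second expectation is at most $C\Q_{ij}$.
\end{proof}

A site of high energy can send a packet to a uniformly chosen site. The reverse move is much less likely, because the mean energy is only $1$. This is the idea behind the next lemma. Let
\[
\Xi(x)=\frac1N\sum_ix_i\one_{\{x_i\ge2K\}}
\]
be the fraction of the energy carried by such sites.

\begin{lemma}\label{lem:high}
We have
\begin{align}
E[\Xi f^2]&\le C\Q+\frac\delta{32}E[f^2],\label{eq:Xi}\\
\frac1N\sum_{i<j}E[\one_{\{s_{ij}\ge2\}}(D_{ij}f)^2]&\le C\Q.\label{eq:high}
\end{align}
\end{lemma}

\begin{proof}
Let $\langle\cdot\rangle$ denote the average over $u$ uniform on $[K/2,K]\subset[\theta,R]$ and $k$ uniform on $\Sigma_N$. For $x_i\ge2K$ put $x^{(i)}=x-ue_i+ue_k$. Here $r(x_i,u)\ge2^{-\ga}$, so \eqref{eq:M} and \eqref{eq:M2} give, for any $H\ge0$,
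\begin{align}
E\big[\one_{\{x_i\ge2K\}}\langle(f(x)-f(x^{(i)}))^2\rangle\big]&\le\frac{2^{\ga+1}}{KN}\sum_k\Q_{ik},\label{eq:cost}\\
E\big[\one_{\{x_i\ge2K\}}\langle H(x^{(i)})\rangle\big]&\le\frac{2^{\ga+1}}{K\ga}E[H]=\frac\delta{128}E[H].\label{eq:gain}
\end{align}

If $x_i\ge2K$, then $x_i\le N$ and $x_i\le2x_i^{(i)}$. Therefore
\[
\frac{x_i}Nf(x)^2\le2\langle(f(x)-f(x^{(i)}))^2\rangle+\frac4N\langle x_i^{(i)}f(x^{(i)})^2\rangle .
\]
Use \eqref{eq:cost}, and \eqref{eq:gain} with $H=x_if^2$, and sum over $i$. Since $\sum_{i,k}\Q_{ik}=2N\Q$ and $\sum_ix_i=N$, we obtain \eqref{eq:Xi}.

Now fix $i<j$. On $U=\{s_{ij}\ge4K\}$ let $\hat x=x^{(i)}$ if $x_i\ge x_j$, and $\hat x=x^{(j)}$ otherwise. The site that gives up the packet has energy at least $2K$, and $\hat x_i+\hat x_j\ge3K$. The coordinates of $\hat x$ outside $\{i,j\}$ do not depend on which of the two sites this is. Hence $\phi=\langle(E_{ij}f)(\hat x)\rangle$ is $\F_{ij}$-measurable, and
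\[
f(x)-\phi=\langle f(x)-f(\hat x)\rangle-\langle(D_{ij}f)(\hat x)\rangle .
\]
By \eqref{eq:proj}, \eqref{eq:cost}, and \eqref{eq:gain} with $H=\one_{\{s_{ij}\ge3K\}}(D_{ij}f)^2$,
\[
E[\one_{\{s_{ij}\ge4K\}}(D_{ij}f)^2]\le\frac CN\sum_k(\Q_{ik}+\Q_{jk})+\frac\delta{32}E[\one_{\{s_{ij}\ge3K\}}(D_{ij}f)^2].
\]
The part of the last term with $s_{ij}\ge4K$ is absorbed by the left side, and Lemma~\ref{lem:moderate} bounds the rest. One more application of that lemma gives
\[
E[\one_{\{s_{ij}\ge2\}}(D_{ij}f)^2]\le C\Q_{ij}+\frac CN\sum_k(\Q_{ik}+\Q_{jk}).
\]
Summing over $i<j$ proves \eqref{eq:high}.
\end{proof}

Lemma~\ref{lem:low} is efficient only when many sites can lend a packet. If we used \eqref{eq:GF} directly, the configurations with few such sites would cost a factor $N$. We avoid this loss by first conditioning on a random third of the sites. The polynomial argument in the next proof is that of Carlen, Carvalho and Loss \cite{CCL}.

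\begin{lemma}\label{lem:block}
Let $N\ge3$ and $n=\lfloor N/3\rfloor$. Let $\operatorname{Av}_A$ denote the average over subsets $A\subset\Sigma_N$ of size $n$, and write $x_A=(x_k)_{k\in A}$. Then
\[
\Var(f)\le4\operatorname{Av}_AE[\Var(f\,|\,x_A)].
\]
\end{lemma}

\begin{proof}
Let $A,A'$ be disjoint sets of size $n$, with total energies $S,S'$. Then $S'=(N-S)\beta$, where $\beta$ is independent of $S$ and has law Beta$(n\ga,(N-2n)\ga)$. The operator $\varphi\mapsto E[\varphi(S')\,|\,S=\cdot\,]$ is self-adjoint on $L^2$ of the law of $S$, by exchangeability. It is triangular on polynomials, with diagonal entries $(-1)^lE[\beta^l]$, $l\ge0$. Polynomials are dense, so its norm on centred functions is $E[\beta]=n/(N-n)\le1/2$.

Given $(S,S')$, the vectors $x_A$ and $x_{A'}$ are independent, with laws depending only on $S$ and only on $S'$, respectively. Hence $|E[\varphi\varphi']|\le\frac12\|\varphi\|_2\|\varphi'\|_2$ for all centred functions $\varphi$ of $x_A$ and $\varphi'$ of $x_{A'}$.

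Assume $E[f]=0$, and take $\varphi=E[f|x_A]$ and $\varphi'=E[f|x_{A'}]$. The number $a=\|\varphi\|_2^2+\|\varphi'\|_2^2$ satisfies
\[
a=E[f(\varphi+\varphi')]\le\|f\|_2\sqrt{3a/2},
\]
so $a\le\frac32\|f\|_2^2$. Thus $E[\Var(f|x_A)]+E[\Var(f|x_{A'})]=2\|f\|_2^2-a\ge\frac12\|f\|_2^2$. It remains to average over $(A,A')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LR}]
Assume $E[f]=0$. Put $\mathcal H(x)=\{k:x_k\ge1-\delta\}$, $\varepsilon=\delta/(8K)$ and $n=\lfloor N/3\rfloor$. Summing Lemma~\ref{lem:low} over the triples of sites gives
\begin{equation}\label{eq:sumlow}
\frac1{N^2}\sum_{i<j}E\big[\,|\mathcal H\setminus\{i,j\}|\,\one_{\{s_{ij}<2\}}(D_{ij}f)^2\big]\le C\Q .
\end{equation}

Suppose first that $\varepsilon n<32$, so that $N\le C$. If $s_{ij}<2$, the other $N-2$ sites carry energy greater than $N-2$, and one of them belongs to $\mathcal H$. The claim then follows from \eqref{eq:GF}, \eqref{eq:high} and \eqref{eq:sumlow}.

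Suppose now that $\varepsilon n\ge32$. For $|A|=n$ consider the event $U_A=\{|\mathcal H\cap A|\ge\varepsilon n\}$, which depends only on $x_A$. Given $x_A$, apply \eqref{eq:GF} to the $N-n$ sites outside $A$. On $U_A$ we have $|\mathcal H\setminus\{i,j\}|\ge\varepsilon n$ for all $i,j\notin A$. So \eqref{eq:high} and \eqref{eq:sumlow} yield
\begin{equation}\label{eq:good}
E[\one_{U_A}\Var(f|x_A)]\le\frac CN\sum_{i<j,\ i,j\notin A}E[\one_{U_A}(D_{ij}f)^2]\le C\Q .
\end{equation}

To treat the complement of $U_A$, note that $N=\sum_kx_k\le(1-\delta)N+2K|\mathcal H|+N\Xi$. If $\Xi(x)\le\delta/2$, this gives $|\mathcal H|\ge2\varepsilon N$. For such $x$ and uniformly random $A$, the variable $|\mathcal H\cap A|$ is hypergeometric, with mean at least $2\varepsilon n$ and variance at most its mean. By Chebyshev's inequality, it is smaller than $\varepsilon n$ with probability at most $2/(\varepsilon n)\le1/16$. Hence, for every $x$,
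\[
\operatorname{Av}_A\one_{U_A^c}(x)\le\frac2\delta\,\Xi(x)+\frac1{16}.
\]
Also $E[\one_{U_A^c}\Var(f|x_A)]\le E[\one_{U_A^c}f^2]$. Lemma~\ref{lem:block}, \eqref{eq:good} and \eqref{eq:Xi} now give
\[
E[f^2]\le C\Q+\frac8\delta E[\Xi f^2]+\frac14E[f^2]\le C\Q+\frac12E[f^2].\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:box}}\label{sec:negative}

For $m\ge0$ the theorem is a case of Corollary~\ref{cor:power}. So let $m=-p<0$, and keep $\E=1$. In this section $C$ depends only on $p$, $\ga$ and $d$.

\subsection{The upper bound}

For $m\ge-2$, the proof of Corollary~\ref{cor:power} gives $\lambda(1,B_L^d)\le C\tilde C'L^{-2}$. It therefore suffices to show that $\lambda(1,B_L^d)\le C\tilde C'N^{-p}$ for all $p>0$. We use the test function $f=\one_{\{x_1>N/2\}}$ of \cite[Remark 2.4]{S}. Only the bonds at site $1$ change $f$, and by reversibility the jumps from $f=1$ to $f=0$ contribute as much as the reverse jumps. Thus $\D(f)\le2d\,\tilde C'(N/2)^{-p}E[f]$. By symmetry $0<E[f]\le1/2$, so $\Var(f)\ge E[f]/2$, and the bound follows.

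\subsection{The lower bound for $d\ge2$ or $p\le1$}

For a bond $b=\{i,j\}$ of the box, write $s_b$, $\sigma_b$, $D_b$ for $s_{ij}$, $\sigma_{ij}$, $D_{ij}$, and put $|\nabla_bh|=|h_i-h_j|$. Define
\[
\D_p(f)=\sum_bE[s_b^{-p}(D_bf)^2],\qquad W(y)=\sum_b\sigma_b^{-p}|\nabla_bf|^2,
\]
where in $W$ the gradient acts on $i\mapsto f_i(y)$. By \eqref{eq:twosite} and \eqref{eq:A} we have $\D(f)\ge\tilde C\D_p(f)$. Our aim is therefore
\begin{equation}\label{eq:aim}
\Var(f)\le C\max\{L^2,N^p\}\,\D_p(f).
\end{equation}
Fix $\theta=1/2$ and the corresponding $R$ of Theorem~\ref{thm:LR}. Lemma~\ref{lem:bond} gives
\begin{equation}\label{eq:W}
\int_{\theta\le u\le R}W\,dM\le C\D_p(f).
\end{equation}
For $u\le R$ we have $\sum_b\sigma_b\le CN$, and hence, for every $a>0$,
\begin{equation}\label{eq:sigma}
\sum_b\sigma_b^a\le C(a)\max\{N,N^a\}.
\end{equation}

Let $d\ge2$ and $q=2d/(d+2)\ge1$. The Sobolev--Poincar\'e inequality on the box states that
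\[
\sum_i(h_i-\bar h)^2\le C\Big(\sum_b|\nabla_bh|^q\Big)^{2/q},
\]
with $C$ independent of $L$. It follows from the scale-invariant inequality on the cube $[1,L]^d$ by multilinear interpolation. We combine it with H\"older's inequality, as is customary for degenerate conductances (see, e.g., \cite{ADS}). By \eqref{eq:sigma}, for $u\le R$,
\[
\sum_i(f_i-\bar f)^2\le C\Big(\sum_b\sigma_b^{pd/2}\Big)^{2/d}W\le C\max\{N^{2/d},N^p\}\,W .
\]
Theorem~\ref{thm:LR} and \eqref{eq:W} now give \eqref{eq:aim}.

For $d=1$, the Schwarz inequality gives
\begin{equation}\label{eq:1d}
\sum_i(f_i-\bar f)^2\le N\Big(\sum_b|\nabla_bf|\Big)^2\le N\Big(\sum_b\sigma_b^p\Big)W .
\end{equation}
If $p\le1$, then \eqref{eq:aim} follows in the same way.

\subsection{The lower bound for $d=1$ and $p>1$}

Here \eqref{eq:1d} gives the factor $N^2$ only on configurations with $\|y\|_p^p=O(N)$, and we treat the others separately. Let $\tau\ge4$ be a parameter. Constants that may also depend on $\tau$ are denoted by $C_\tau$. For nonzero $x\in\R_+^N$ put $w_i(x)=x_i^p/\|x\|_p^p$, so that $\sum_iw_i=1$.

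\begin{lemma}\label{lem:hot}
For $f\in L^2(\nu)$,
\[
E\big[\one_{\{\|x\|_p^p\ge2\tau^pN\}}f^2\big]\le\frac C\tau E[f^2]+C_\tau N^p\D_p(f).
\]
\end{lemma}

\begin{proof}
On the event in question, $\sum_iw_i(x)\one_{\{x_i\ge\tau\}}\ge1/2$. If $x_i\ge\tau$, we remove from site $i$ a packet of size $u$, uniform on $[x_i/4,x_i/2]$. The density of $u$ is at most $2/u$, and $r(x_i,u)\ge2^{-\ga}$. The configuration $y=x-ue_i$ satisfies $\tau/4\le u\le y_i\le3u$ and $w_i(x)\le2^pw_i(y)$. Hence \eqref{eq:M} gives
\begin{equation}\label{eq:hot}
E\big[\one_{\{\|x\|_p^p\ge2\tau^pN\}}f^2\big]\le C\int\sum_i\psi_if_i^2\,dM,\qquad
\psi_i(y)=\frac{w_i(y)}u\,\one_{\{\tau/4\le u\le y_i\le3u\}} .
\end{equation}

For $u\ge\tau/4$, the integer $\ell=\lceil\tau N/(4u)\rceil$ is at most $N$. Choose an interval $J\subset\Sigma_N$ of $\ell$ sites containing $i$. Comparing $f_i$ with each $f_k$, $k\in J$, and using the Schwarz inequality, we get
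\[
f_i^2\le\frac2\ell\sum_{k\in J}f_k^2+2\Big(\sum_{b\subset J}\sigma_b^p\Big)W .
\]
Now $1/(u\ell)\le4/(\tau N)$. Moreover, since $u\le N$ and $p>1$,
\[
\sum_{b\subset J}\sigma_b^p\le2^p\big((\ell-1)u^p+(2N)^p\big)\le C_\tau N^p .
\]
With $\psi=\sum_i\psi_i$, it follows that
\begin{equation}\label{eq:hot2}
\sum_i\psi_if_i^2\le\frac8{\tau N}\sum_{k=1}^Nf_k^2+C_\tau N^p\,\psi W .
\end{equation}
By \eqref{eq:M2}, the first term integrates to $8E[f^2]/(\ga\tau)$.

For the second term we check the hypothesis of Lemma~\ref{lem:bond}. Suppose $y=x-ue_k$ and $\psi_i(y)\ne0$. Then $u\le y_i\le x_i\le y_i+u\le4u$, and $\|x\|_p\le\|y\|_p+u\le2\|y\|_p$. Thus
\[
\psi_i(x-ue_k)\le\frac{2^{p+2}w_i(x)}{x_i}\,\one_{\{u\le x_i\}} .
\]
By \eqref{eq:r}, the hypothesis holds with $\Theta=2^{p+2}\kappa$. Therefore $\int\psi W\,dM\le C\D_p(f)$, and the lemma follows from \eqref{eq:hot} and \eqref{eq:hot2}.
\end{proof}

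We finish the proof of \eqref{eq:aim} by a cutoff argument. Assume $E[f]=0$, and define
\[
\rho=\tau(2N)^{1/p},\qquad\chi(x)=\min\{1,(2-\|x\|_p/\rho)_+\},\qquad x\in\R_+^N .
\]
The mean minimizes the sum of squared deviations, so
\[
\Q(\chi f)\le2\int_{\theta\le u\le R}\chi(y)^2\sum_i(f_i-\bar f)^2\,dM+2\int_{\theta\le u\le R}\sum_i\big(\chi(y+ue_i)-\chi(y)\big)^2f_i^2\,dM .
\]
If $\chi(y)\ne0$ and $u\le R$, then $\sum_b\sigma_b^p\le C_\tau N$. By \eqref{eq:1d} and \eqref{eq:W}, the first term is at most $C_\tau N^2\D_p(f)$.

For the second term, convexity of the norm gives
\[
0\le\|x\|_p-\|x-ue_i\|_p\le u\,w_i(x)^{1-1/p}\qquad\text{for }0\le u\le x_i .
\]
The sum $\sum_iw_i^{2-2/p}$ is at most $1$ if $p\ge2$, and at most $N$ if $p\le2$. In both cases it is at most $N^{2/p}$. By \eqref{eq:M} and \eqref{eq:r}, the second term is at most
\[
2\kappa R^3\rho^{-2}N^{2/p}E[f^2]\le C\tau^{-2}E[f^2].
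\]

Finally, $1-\chi$ vanishes outside the event of Lemma~\ref{lem:hot}. That lemma, together with Theorem~\ref{thm:LR} applied to $\chi f$, gives
\[
E[f^2]\le2\Var(\chi f)+2E[(1-\chi)^2f^2]\le C_\tau(N^2+N^p)\D_p(f)+\frac C\tau E[f^2].
\]
Choosing $\tau=\max\{4,2C\}$ proves \eqref{eq:aim} and completes the proof of Theorem~\ref{thm:box}. \qed

\section{Examples}\label{sec:examples}

\subsection{Billiard lattices and stick processes}

The processes of Gaspard and Gilbert \cite{GG08,GG09} have $\Lambda(a,b)=(a+b)^{1/2}\Lambda_r(a/(a+b))$ with $\Lambda_r$ bounded. The shape parameter is $\ga=1$ for two-dimensional billiards and $\ga=3/2$ for three-dimensional ones. Condition \eqref{eq:A} with $m=1/2$ is verified in \cite[Section 5.1]{S}, by an argument that involves only two sites. For the stick processes of \cite{FIS}, which have $\ga=1$ and $m>0$, condition \eqref{eq:B} is clear and \eqref{eq:A} is verified in \cite[Section 5.2]{S}. Corollary~\ref{cor:power} therefore gives the following.

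\begin{corollary}
Uniformly over all weighted graphs $G$ and all $\E>0$, the spectral gap is of order $\sqrt\E\,\lRW(G)$ for both billiard processes, and of order $\E^m\lRW(G)$ for the stick process with parameter $m$.
\end{corollary}

\subsection{Activated exchange}

Let $P=\mu$ and $\Lambda(a,b)=g(a+b)$, so that $\lambda(s/2,2)=g(s)$. The following two choices of $g$ satisfy \eqref{eq:A} for no $m$.

For the Arrhenius rate $g(s)=e^{-1/s}$, Theorem~\ref{thm:main} gives $\lambda(\E,G)\ge C(\ga,\theta)\,e^{-1/(\theta\E)}\lRW(G)$ for every $\theta\in(0,1)$.

For $g=\one_{[s_0,\infty)}$ with $s_0>0$, a bond is blocked whenever its energy is below $s_0$. If $\E>s_0$, then Theorem~\ref{thm:main} with $\theta=s_0/\E$, together with the upper bound of Corollary~\ref{cor:power} for $m=0$, shows that the gap is of order $\lRW(G)$ on all weighted graphs. If $\E<s_0$, the gap vanishes on all sufficiently large stars, by Remark~\ref{rem:sharp}.

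\end{document}
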